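\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bra}{\langle\Delta|}
\numberwithin{equation}{section}

\title{Open non-commutative Donaldson-Thomas invariants\\ of toric Calabi-Yau 3-folds and the Kasteleyn operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagao computed the open non-commutative Donaldson-Thomas invariants of the generalized conifolds on one half of the space of stability parameters. We express them through the closed invariants for every affine toric Calabi-Yau 3-fold and every stability parameter. We (1) prove a wall-crossing formula for a quiver with a potential and an arbitrary finitely presented framing, (2) identify the function which remains, in the toric case, with a finite determinant of solutions of the Kasteleyn equation and (3) show that this determinant is a polynomial divided by a product over hooks.
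\end{abstract}

\section*{Introduction}
Let $X$ be the affine toric Calabi-Yau 3-fold defined by a convex lattice polygon, and let $A$ be a non-commutative crepant resolution of $X$ given by a consistent brane tiling with quiver $Q$. The zigzag paths of the tiling correspond to the open edges of the toric graph. A Young diagram on each of them determines a boundary condition $S$ for the crystal melting model, and an $A$-module $M_S$ which replaces the ideal sheaf of a non-compact toric curve (\S\ref{ss_module}). For $\zeta\in\R^{Q_0}$ let $\cZ^\zeta_S$ be the generating function of the Euler characteristics of the moduli spaces of $\zeta$-stable modules framed by $M_S$ (\S\ref{ss_framed}). Its coefficients are the {\it open non-commutative Donaldson-Thomas invariants}. Framing by the projective module at a vertex $i$ gives the {\it closed} generating function $\cZ^\zeta_i$ of \cite{Sze,MR,NN}.

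The open invariants are due to Nagao (\cite{Na2,Na3}). The main theorem of \cite{Na3} writes $\cZ^\zeta_S$ as the closed generating function times an expression in Schur functions. It has two restrictions. The polygon must be a trapezoid of height one, and $\zeta$ must satisfy $\zeta\cdot\delta<0$, where $\delta=(1,\ldots,1)$. Its proof uses the vertex operators of \cite{ORV}, which also give the orbifold vertex with a transverse $A_n$ singularity (\cite{BCY}). The DT/PT correspondence for the ordinary vertex and for that orbifold vertex is proved in \cite{JWY,Lin1}. For $\C^3/(\Z_2\times\Z_2)$, Lin \cite{Lin2} has recently treated some one-leg cases and conjectured the general correspondence.

We remove both restrictions. In particular the crepant resolutions of $X$ may contain compact divisors. Our result (Theorems \ref{thm_main} and \ref{thm_hook}) is that for all $S$ and all $\zeta$
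\[
\cZ^\zeta_S(y)=\prod_i\cZ^\zeta_i(y)^{g_i(S)}\cdot F_S(\hat y),\qquad
\hat y_i=y_i\,\frac{\prod_{a\colon i\to j}\cZ^\zeta_j(y)}{\prod_{a\colon j\to i}\cZ^\zeta_j(y)},
\]
where $g_i(S)$ is the number of generators minus the number of relations of $M_S$ at $i$, and
\[
F_S\doteq\det\bigl(\langle\psi^*_\beta,\psi_\alpha\rangle\bigr),\qquad
F_S\cdot\prod_{\text{hooks }(\alpha,\beta)}\bigl(1-y^{d(\alpha,\beta)}\bigr)\in\Z[y].
\]
Here $\doteq$ is equality up to a signed monomial, which is fixed by $F_S(0)=1$. The rows and columns of the determinant are indexed by the Frobenius coordinates of the Young diagrams. The functions $\psi_\alpha$ and $\psi^*_\beta$ solve the Kasteleyn equation of the tiling and are computed by a finite recursion. The determinant and the hook product take the place of the Schur functions in Nagao's formula.

If there is no compact divisor, then $\hat y=y$, and we get Nagao's factorization on the whole space of stability parameters (\S\ref{ss_small}). We also get the correspondence conjectured by Lin (\S\ref{ss_orb}). With compact divisors the factorization is false in general, and the substitution $y\mapsto\hat y$ corrects it. We do not evaluate the closed generating functions in that case; see \cite{MR,MP,Des} for them.

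The proof has two parts. The first is a wall-crossing formula which is not restricted to toric algebras. It rests on Joyce's theory, applied to the framed potential used in \cite[\S5.2]{Na3} and \cite{GLY}. Its models are the formulas of Stoppa-Thomas \cite{ST} and Gholampour-Kool \cite{GK} for Quot schemes of points on a 3-fold, and the substitution $\hat y$ is the one familiar from cluster algebras (\cite{Na4}).

The second part shows that the $F_S$, suitably normalized, are Pl\"ucker coordinates. Here we carry over to the infinite periodic graph several ideas from dimer models on a disc. These are Postnikov's labels \cite{Pos}, Kuo's condensation \cite{Kuo}, rank one modules \cite{JKS,CKP} and the twist \cite{MaS,MuS}. The way the Kasteleyn equation comes out of a Fay identity follows Fock \cite{Fock}, and the Kasteleyn operator with flux and its magnetic translations appear in \cite{Sem}. The resulting determinant is a non-commutative counterpart of the fermionic formula for the topological vertex predicted in \cite{ADKMV}\footnote{That formula is proved in \cite{WYZ}. For Gromov-Witten theory of toric orbifolds see \cite{NP}. We do not use these results.}.

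\smallskip

The paper is arranged as follows. In Section \ref{sec_1} we define the invariants and prove the wall-crossing formula. Section \ref{sec_2} describes the modules $M_S$ and their crystals. In Section \ref{sec_3}, which is the main part, we compute $F_S$. Section \ref{sec_4} contains special cases, a functional equation and the proof of a technical lemma.

\section*{Notations}
For a quiver $Q$ we write $Q_0$ for the set of vertices, and $s(a)$, $t(a)$ for the source and the target of an arrow $a$. Let $e_i$ be the standard basis of $\Z^{Q_0}$. We define a skew-symmetric operator $B$ by
\[
Be_i:=\sum_{s(a)=i}e_{t(a)}-\sum_{t(a)=i}e_{s(a)}.
\]
The same formula acts on all functions on the vertices of a locally finite quiver. We use multi-indices, as in $y^d=\prod y_i^{d_i}$ and $(\cZ^\zeta)^g=\prod(\cZ^\zeta_i)^{g_i}$. The indicator function of a set $S$ is $1_S$, and $e(-)$ is the topological Euler characteristic.

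Let $R$ be the ring of Laurent polynomials over $\Z$ in the variables $y_i$, with rational exponents allowed. Its units are the signed monomials, and $\doteq$ is equality up to a unit. Let $\K$ be the union of the fraction fields of the rings $\Q[[y_i^{1/N}]]$, $N\geq1$.

\section{Definition of the invariants and wall-crossing}\label{sec_1}
\subsection{Framed quiver with a potential}\label{ss_framed}
In this section $Q$ is any finite quiver, $W$ is a finite linear combination of cycles of length at least three, and $A$ is the Jacobi algebra. Let $P_i$ be the projective module at $i$. A {\it framing} is a finite presentation
\[
\bigoplus_rP_{j_r}\overset{\phi}{\longrightarrow}\bigoplus_lP_{i_l}\longrightarrow M\longrightarrow0
\]
in which each entry $\phi_{rl}$ is given as a linear combination of paths of positive length from $i_l$ to $j_r$. Its {\it index} is $g:=\sum e_{i_l}-\sum e_{j_r}$.

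We add to $Q$ a vertex $*$ and arrows $\iota_l\colon *\to i_l$ and $\kappa_r\colon j_r\to *$. Let $\hat A$ be the Jacobi algebra of the potential $W+\sum\kappa_r\phi_{rl}\iota_l$. The $\hat A$-modules $E$ with $E_*=0$ are the $A$-modules. A {\it framed module} is a finite dimensional nilpotent $\hat A$-module $E$ with $\dim E_*=1$.

\begin{defn}
Let $\zeta\in\R^{Q_0}$. A framed module is {\it $\zeta$-stable} if $\zeta\cdot\dim V<0$ for each non-zero submodule $V$ with $V_*=0$, and $\zeta\cdot\dim V\geq0$ for each quotient $V$ with $V_*=0$.
\end{defn}

For a fixed dimension vector $d+e_*$, this is King's stability for the parameter $\zeta+\varepsilon\delta$ ($0<\varepsilon\ll1$), extended to $*$ so as to vanish on $d+e_*$. So there is a fine projective moduli scheme $\mathfrak M^\zeta(\phi,d)$. It is the nilpotent part of the critical locus of a function on a smooth variety.

\begin{defn}
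We put $\cZ^\zeta_\phi:=\sum_de(\mathfrak M^\zeta(\phi,d))\,y^d$. For the framing $0\to P_i$ we write $\cZ^\zeta_i$. If all $\zeta_i$ are negative we write $\cZ^-_\phi$, and if all are positive we write $F_\phi$.
\end{defn}

All these series have constant term $1$. By nilpotency, each cycle through $*$ acts on $E_*$ by zero. If all $\zeta_i$ are negative, a stable module is generated by $E_*$, and so $\kappa_r=0$. The moduli space then parametrizes the nilpotent quotients of $M$. Dually, if all $\zeta_i$ are positive then $\iota_l=0$, and the moduli space parametrizes the nilpotent quotients of the right module $\mathrm{coker}\,\mathrm{Hom}_A(\phi,A)$. In particular $F_\phi=1$ for the framing $0\to P_i$.

\subsection{Wall-crossing formula}
Let $H$ be the motivic Hall algebra of nilpotent $\hat A$-modules, completed with respect to the dimension. In a product the first factor gives the submodule. An element is {\it regular} if in each degree it is a combination of families over varieties, with coefficients in $\Q(\LL)$ having no pole at $\LL=1$. We use the following results of Joyce, in the formulation of \cite[\S5, \S11]{Bri}.
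\begin{itemize}
\item The regular elements form a subalgebra which is commutative modulo $\LL-1$. Send a family of modules of dimension vector $u$ over a variety $Y$ to $e(Y)z^u$. This map takes the bracket $(a*b-b*a)/(\LL-1)$ to $\{z^u,z^{u'}\}=(\hat Bu'\cdot u)z^{u+u'}$, where $\hat B$ is the operator $B$ of the framed quiver (\cite[\S6]{Joy2}). The identity for $\mathrm{Hom}$ and $\mathrm{Ext}^1$ which this needs is \cite[Theorem 7.6]{JS}; loops and 2-cycles are allowed.
\item Let $1_\mu$ be the stack of $A$-modules which are zero or semistable of slope $\mu$, for the slope function $\zeta\cdot d/\delta\cdot d$. Then $(\LL-1)\log1_\mu$ is regular (\cite[Theorem 8.7]{Joy3}).
\end{itemize}

\begin{thm}\label{thm_wc}
For every framing $\phi$ of index $g$ and every $\zeta\in\R^{Q_0}$,
\[
\cZ^\zeta_\phi(y)=(\cZ^\zeta(y))^g\cdot F_\phi(\hat y),\qquad \hat y_i:=y_i\,(\cZ^\zeta(y))^{Be_i}.
\]
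\end{thm}
\begin{proof}
Let $\cT$ (resp.\ $\cF$) consist of the nilpotent $A$-modules whose Harder-Narasimhan factors have non-negative (resp.\ negative) slopes. This is a torsion pair. A framed module $E$ is $\zeta$-stable if and only if it has no non-zero submodule in $\cT$ and no non-zero quotient in $\cF$.

For any $E$, let $T$ be the largest submodule in $\cT$ and let $E/E'$ be the largest quotient in $\cF$. Then $T\subset E'$, and this is the only filtration with $T\in\cT$, $E'/T$ stable and $E/E'\in\cF$. So the stack of all framed modules equals $1_\cT*1_\zeta*1_\cF$ in $H$, where $1_\zeta$ is the stack of stable ones. Let $1_+$ be the stack of stable modules for a parameter with positive entries. The same argument shows that the stack of all framed modules equals $1_\cT*1_\cF*1_+$. Hence
\begin{equation}\label{eq_hall}
1_\zeta=1_\cF*1_+*1_\cF^{-1}.
\end{equation}

The elements $(\LL-1)1_\zeta$ and $(\LL-1)1_+$ are regular, being given by the moduli schemes. The element $1_\cF$ is the ordered product of the $1_\mu$ with $\mu<0$. Introduce variables $x_i$, and write $x^gy^{d'}$ for $z^{e_*+d'}$. The bracket with $z^d$ is then the restriction of the derivation
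\[
\partial_d(x^my^{d'}):=\bigl((m+Bd')\cdot d\bigr)\,x^my^{d'+d}
\]
of $\Q[x^{\pm1}][[y]]$. So \eqref{eq_hall} gives $x^g\cZ^\zeta_\phi=\Phi(x^gF_\phi)$, where $\Phi$ is a product of exponentials of linear combinations of the $\partial_d$. The coefficients come from the elements $\log1_\mu$, which involve only $A$-modules. Thus $\Phi$ is a continuous ring automorphism which does not depend on $\phi$.

The framing $0\to P_i$ gives $\Phi(x_i)=x_i\cZ^\zeta_i$. Every $\partial_d$ kills $y_ix^{-Be_i}$, so $\Phi(y_i)=\hat y_i$. The claim follows.
\end{proof}

The substitution $y\mapsto\hat y$ is invertible. Hence $\cZ^-_\phi$ and $g$ determine $F_\phi$, and all the series depend only on $M$ and $g$.

\section{Zigzag paths, Young diagrams and crystal melting}\label{sec_2}
\subsection{Brane tilings and zigzag paths}
Let $\Gamma$ be a brane tiling, that is, a bipartite graph on $\R^2/\Z^2$ with contractible faces. We assume that all nodes have valency at least three. Let $(Q,W)$ be the dual quiver with a potential (\cite{MR}). An edge $a$ is regarded as an arrow, with its white node $w(a)$ on the right and its black node $b(a)$ on the left. From now on faces, edges and nodes are those of the universal cover, and $\pi$ is the projection to the torus. A face $v$ has $n_v$ incoming and $n_v$ outgoing arrows, which alternate.

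For a function $n$ on faces we put $\partial n(a):=n(s(a))-n(t(a))$. A function on edges has sum zero at every node if and only if it is of the form $\partial n$. If it has finite support, there is a unique such $n$ with finite support. We identify a perfect matching $m$ with its indicator function and put
\[
g(m)_v:=\sum_{a\text{ bounding }v}m(a)-n_v+1.
\]
Then
\begin{equation}\label{eq_g}
g(m+\partial n)=g(m)+Bn.
\end{equation}

A {\it zigzag} is an oriented path which turns maximally right at white nodes and maximally left at black nodes. Let $\Xi$ be the set of zigzags in the plane. We assume that $\Gamma$ is consistent. Every lattice polygon comes from such a tiling (\cite{Gul}). We use consistency in the following form (\cite{Gul}, \cite[Theorem 1.1]{IU}).
\begin{itemize}
\item[(C1)] Each zigzag is a simple infinite path, invariant under a primitive translation which we call its {\it direction}. The zigzags through a node have distinct directions, and their cyclic order around the node is that of their directions.
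\end{itemize}

Let $z_1,\ldots,z_r$ be the directions in anticlockwise order, and let $\Xi_k$ be the set of zigzags of direction $z_k$. The members of $\Xi_k$ are called {\it parallel}. They are disjoint, and we order them from right to left, so that $\Xi_k\simeq\Z$. We order $\Xi$ by $\Xi_1<\cdots<\Xi_r$. The associated cyclic order is the anticlockwise order of the forward ends of the zigzags at infinity.

A {\it gap} is either the position between two consecutive members of some $\Xi_k$, or the {\it corner} $c_k$ between $\Xi_k$ and $\Xi_{k+1}$. The indices are taken modulo $r$, so that $c_0=c_r$.

For a face $v$ we put
\[
S_v:=\{\gamma\in\Xi\mid v\text{ lies on the right of }\gamma\}.
\]
Two zigzags $a^+$ and $a^-$ pass through an edge $a$, and we name them so that $S_{t(a)}=(S_{s(a)}\setminus a^-)\cup a^+$. The sets
\[
S_{w(a)}:=S_{s(a)}\cap S_{t(a)},\qquad S_{b(a)}:=S_{s(a)}\cup S_{t(a)}
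\]
depend only on the nodes. Indeed $\gamma\in S_w$ means that the white node $w$ is strictly on the right of $\gamma$, and $\gamma\in S_b$ means that the black node $b$ is on $\gamma$ or on its right.

We put $[\gamma](a):=1_{S_{t(a)}}(\gamma)-1_{S_{s(a)}}(\gamma)$. This function is $+1$ on the edges which $\gamma$ runs from white to black, $-1$ on the other edges of $\gamma$, and zero elsewhere.

For a gap $c$, let $D_c$ be the set of edges $a$ such that $c$ lies on the anticlockwise arc from $a^+$ to $a^-$. Then
\begin{equation}\label{eq_D}
D_c=D_{c_0}+\sum_{\gamma<c}[\gamma].
\end{equation}
By (C1), every edge belongs to some $D_{c_k}$.

\begin{lem}\label{lem_D}
Each $D_c$ is a perfect matching, and $g(D_c)=0$. The sum of $[\gamma]$ over the edges of any face is zero.
\end{lem}
\begin{proof}
By (C1) the arcs of the edges at a node partition the set of gaps. So $D_c$ is a perfect matching. The edges of $\gamma$ on the boundary of a face come in consecutive pairs with opposite signs, which gives the last claim. By \eqref{eq_D}, $g(D_c)$ does not depend on $c$.

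Group the edges of $v$ into $n_v$ pairs by their white nodes. Each pair contains at most one edge of $D_c$. A given pair contains none if $D_c$ contains a third edge at its node, and this holds for some $c$. Hence $g(D_c)_v\leq0$. The matching $D_{c_0}$ is periodic, and the sum of $g(D_{c_0})$ over the faces of the torus is $\#\text{nodes}-\#\text{edges}+\#\text{faces}=0$. So $g(D_c)=0$.
\end{proof}

The $D_{c_k}$ are the perfect matchings at the corners of the polygon. We need one more standard consequence of consistency (\cite[\S4]{MR}, \cite{IU}, \cite[Chapter 6]{Bro}, \cite[\S8]{Boc}).
\begin{itemize}
\item[(C2)] Two paths of the periodic quiver with the same ends and the same number of arrows in $D_{c_0}$ are equal in $A$. For any faces $u$ and $v$, there is a path from $u$ to $v$ which avoids one of the $D_{c_k}$.
\end{itemize}

\subsection{Module associated to Young diagrams}\label{ss_module}
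We fix a face $o$ and put $0:=\pi(o)\in Q_0$. If $S\subset\Xi$ differs from $S_o$ by a finite set, its {\it charge} is $|S\setminus S_o|-|S_o\setminus S|$, and we put
\[
p_S(c):=\sum_{\gamma<c}(1_S-1_{S_o})(\gamma).
\]

\begin{defn}
A {\it boundary condition} is such a subset $S$ of charge zero. It is {\it balanced} if $1_S-1_{S_o}$ has sum zero over the lifts of each zigzag of the torus.
\end{defn}

The lifts of a zigzag of the torus form a copy of $\Z$, in which $S_o$ is a half line and $S$ is a Maya diagram. So a balanced boundary condition is a tuple of Young diagrams, one for each open edge of the toric graph. Each $S_v$ is a boundary condition, usually not a balanced one.

For a boundary condition $S$, a face $v$ and $n\in\Z$, define a function on gaps by
\[
f_{v,n}:=n+p_{S_v}-p_S.
\]
We call $(v,n)$ an {\it atom} if $f_{v,n}\geq0$, that is, if
\begin{equation}\label{eq_h}
n\geq h_S(v):=\max_c\,\bigl(p_S(c)-p_{S_v}(c)\bigr).
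\end{equation}

\begin{defn}
Let $M_S$ be the vector space spanned by the atoms, with $(v,n)$ placed at the vertex $\pi(v)$. The arrow $\pi(a)$ sends $(s(a),n)$ to $(t(a),n+D_{c_0}(a))$.
\end{defn}

By \eqref{eq_D}, the arrow $a$ adds $D_c(a)$ to $f(c)$, so it sends atoms to atoms. The relations hold since $D_{c_0}$ is a perfect matching. Thus $M_S$ is an $A$-module. Its {\it ground state} is
\[
m_S:=D_{c_0}+\partial h_S.
\]
This function is non-negative and has sum one at each node, so it is a perfect matching.

We have $m_S(a)=\min_c(f(c)+D_c(a))$, where $f$ is the function with minimum zero which jumps by $(1_{S_{s(a)}}-1_S)(\gamma)$ at each $\gamma$. Hence $S\mapsto m_S$ commutes with translations, and the translates of $S$ give isomorphic modules.

For each $k$, choose a closed sector $U_k\subset\R^2$ which lies strictly between $z_{k-1}$ and $z_{k+1}$ and has $z_k$ in its interior. We choose them so that their interiors cover $\R^2\setminus0$.

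\begin{lem}\label{lem_asym}
For all but finitely many faces $v$ in $U_k$, the maximum in \eqref{eq_h} is attained on the arc from $c_{k-1}$ to $c_k$. On all but finitely many edges in $U_k$,
\[
m_S=D_{c_{k-1}}+\sum_{\gamma\in S\cap\Xi_k}[\gamma].
\]
\end{lem}

We postpone the proof to \S\ref{ss_asym}. By Lemmas \ref{lem_D} and \ref{lem_asym}, $g(m_S)$ has finite support. We put
\[
g(S):=\pi_*g(m_S)\in\Z^{Q_0}.
\]
Write $\equiv$ for equality outside a finite set of edges, and $[\gamma]_+$ for the restriction of $[\gamma]$ to a forward half of $\gamma$. Lemma \ref{lem_asym} gives
\begin{equation}\label{eq_tail}
m_S-m_{S'}\equiv\sum_\gamma(1_S-1_{S'})(\gamma)\,[\gamma]_+.
\end{equation}

\subsection{Crystal melting and torus fixed points}
\begin{lem}\label{lem_max}
If $n$ has finite support and $m=m_S+\partial n$ is a perfect matching, then $n\geq0$.
\end{lem}
\begin{proof}
Put $h=h_S+n$ and fix a gap $c$. Along an arrow $a$, the number $f_{v,h(v)}(c)$ changes by $D_c(a)-m(a)$. So it does not increase along arrows outside $D_c$.

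By Lemma \ref{lem_D}, every face has an outgoing arrow outside $D_c$. No oriented cycle avoids $D_c$, because by \eqref{eq_D} its number of arrows in $D_c$ is independent of $c$. So from any face $v$ there is a path which avoids $D_c$ and leaves the support of $n$. Hence $f_{v,h(v)}(c)\geq0$ for all $c$, which means $h\geq h_S$.
\end{proof}

\begin{prop}\label{prop_pres}
\textup{(1)} The module $M_S$ has a finite minimal presentation, and its index is $g(S)$.

\noindent\textup{(2)} For a face $u$ we have $M_{S_u}\simeq P_{\pi(u)}$ and $g(m_{S_u})=e_u$.
\end{prop}
\begin{proof}
(1) Give the atom $(v,n)$ the degree $\sum_kf_{v,n}(c_k)\geq0$. All arrows then have positive degree. So a minimal graded presentation exists. Its generators and relations at $i$ are given by the homology, at the last and at the middle place, of
\[
\bigoplus_{s(a)=i}(M_S)_{t(a)}\longrightarrow\bigoplus_{t(a)=i}(M_S)_{s(a)}\longrightarrow(M_S)_i.
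\]

This complex splits according to the atoms $(v,n)$. Consider the $n_v$-gon whose vertices are the incoming arrows at $v$ and whose sides are the outgoing ones. For $n>h_S(v)$, the summand is the augmented chain complex of this polygon, and it contributes nothing. For $n=h_S(v)$, it is the augmented chain complex of the subgraph formed by the incoming arrows outside $m_S$ and the outgoing arrows in $m_S$.

The subgraph does not contain all the sides, since otherwise $m_S-\partial e_v$ would contradict Lemma \ref{lem_max}. So it is a forest, and counting vertices and sides shows that it has $1-g(m_S)_v$ components. There is thus one generator and no relation at $v$ if $g(m_S)_v=1$. Otherwise there are no generators and $-g(m_S)_v$ relations. Since $g(m_S)$ has finite support, (1) follows.

(2) Map the generator of $P_{\pi(u)}$ to the atom $(u,0)$, for which $f=0$. The map is injective by the first half of (C2). A path from $u$ to $v$ which avoids $D_{c_k}$ gives an atom with $f(c_k)=0$, and this must be $(v,h_{S_u}(v))$. A cycle around a node raises $n$ by one. So the map is surjective. The formula for $g$ follows from the proof of (1).
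\end{proof}

\begin{defn}
We write $\cZ^\zeta_S$ and $F_S$ for the series of \S\ref{ss_framed} associated with a minimal presentation of $M_S$.
\end{defn}

\begin{prop}\label{prop_crystal}
We have $\cZ^-_S=\sum y^{\pi_*n}$, where the sum is over all perfect matchings $m\equiv m_S$, written as $m=m_S+\partial n$ with $n$ of finite support.
\end{prop}
\begin{proof}
The translations of $v$ and the integer $n$ define a $\Z^3$-grading, in which the atoms at one vertex of $Q$ have distinct weights. So the kernel of a torus fixed quotient of $M_S$ is spanned by atoms. Such a kernel consists of the atoms lying above a function $h=h_S+n$, with $n\geq0$ of finite support. It is a submodule if and only if $D_{c_0}+\partial h\geq0$, that is, if and only if $m_S+\partial n$ is a perfect matching. By Lemma \ref{lem_max} the condition $n\geq0$ is automatic.
\end{proof}

The fixed points are all nilpotent, so the full Quot schemes of $M_S$ have the same Euler characteristics. For a generalized conifold and a balanced $S$, this is the crystal melting model of \cite{Na2,Na3} in the chamber $\theta=\mathrm{id}$.

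\section{Kasteleyn operator, free fermions and the generating function}\label{sec_3}
\subsection{Wave functions}\label{ss_wave}
\begin{defn}
A {\it Kasteleyn weight} is a map $K$ from the edges to $R^\times$ such that, for every face $v$,
\[
\prod_{t(a)=v}K(a)\Big/\prod_{s(a)=v}K(a)=(-1)^{n_v-1}y_{\pi(v)}.
\]
\end{defn}

Since the plane is contractible, $K$ exists and is unique up to a gauge transformation $K(a)\mapsto\eta(w(a))\eta(b(a))K(a)$, where $\eta$ takes values in $R^\times$. By Lemma \ref{lem_D}, we may assume that the sign of $K(a)$ is $(-1)^{D_{c_0}(a)}$.

Let $\cW_\gamma$ be the space of $\K$-valued functions $\psi$ on the white nodes such that
\[
\sum_{b(a)=b}K(a)\psi(w(a))=0\ \text{ for all }b,\qquad\psi(w)=0\ \text{ if }\gamma\in S_w.
\]
Let $\cW^*_\gamma$ be the space of functions $\psi^*$ on the black nodes such that
\[
\sum_{w(a)=w}K(a)\psi^*(b(a))=0\ \text{ for all }w,\qquad\psi^*(b)=0\ \text{ if }\gamma\notin S_b.
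\]
Thus $\psi$ lives on $\gamma$ and its left, and $\psi^*$ lives on $\gamma$ and its right. We write $\cW_\gamma(R)$ and $\cW^*_\gamma(R)$ for the $R$-valued solutions. Exchanging the two colours reverses the zigzags and exchanges $\cW$ with $\cW^*$. So each statement below has a counterpart for $\cW^*$.

\begin{lem}\label{lem_free}
Let $\gamma\in\Xi_k$. Choose one white node on each $\beta\in\Xi_k$ with $\beta\geq\gamma$. An element of $\cW_\gamma$ is determined by its values at these nodes, and the values are arbitrary. It is $R$-valued if these values are in $R$. It lies in $\cW_\beta$ if and only if the values on the zigzags before $\beta$ vanish.
\end{lem}
\begin{proof}
Put $D=D_{c_{k-1}}$ and $z=z_k$. By \eqref{eq_D}, $D$ contains every second edge of each member of $\Xi_k$. An edge which leaves a zigzag goes to the left if it starts at a white node, and to the right if it starts at a black node. We solve the equations from right to left. Those at the black nodes strictly on the right of $\gamma$ hold trivially.

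The equation at a black node of $\beta$ involves two consecutive white nodes of $\beta$, with unit coefficients, and otherwise only nodes on the right of $\beta$. So these equations determine $\psi$ on $\beta$ from one arbitrary value.

Next consider the open strip between $\beta$ and its successor. Its nodes are paired by $D$. The equation at the partner of a white node $w$ expresses $\psi(w)$ through the values at other white nodes, which lie in the strip or on $\beta$. It remains to show that this recursion terminates.

Suppose that it does not. The strip is finite modulo $z$, so its quotient by $z$ contains a $D$-alternating cycle. Switching $D$ along the preimage of this cycle gives a perfect matching $D+\partial n$. Here $n$ is $z$-invariant, and it is not constant on the faces of the strip. It does not increase along arrows outside $D$.

Let $u$ and $v$ be faces of the strip, and put $v'=v+Nz$ with $N\gg0$. The function $p_{S_u}-p_{S_{v'}}$ is constant on the arc from $c_{k-1}$ to $c_k$. By Lemma \ref{lem_asym}, the lowest atom of $M_{S_u}$ at $v'$ therefore has $f(c_{k-1})=0$. By Proposition \ref{prop_pres} (2), this atom is reached by a path from $u$, which then avoids $D$. Hence $n(v)=n(v')\leq n(u)$ for all $u$ and $v$, a contradiction.
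\end{proof}

The weight $a\mapsto K(a+z_k)$ is again a Kasteleyn weight. So $K(a+z_k)=\eta(w(a))\eta(b(a))K(a)$ for some $\eta$. The {\it magnetic translation}
\[
(T_k\psi)(w):=\eta(w)\psi(w+z_k)
\]
preserves $\cW_\gamma$ and $\cW_\gamma(R)$ for $\gamma\in\Xi_k$. By Lemma \ref{lem_free} it is triangular. Let $\mu_\gamma$ be the scalar by which it acts on the restrictions to $\gamma$ of the elements of $\cW_\gamma$.

For $\alpha<\beta$ in $\Xi_k$, let $d(\alpha,\beta)\in\Z_{\geq0}^{Q_0}$ be the sum of $e_{\pi(v)}$ over the faces $v$ between $\alpha$ and $\beta$, taken modulo $z_k$.

\begin{lem}\label{lem_eig}
We have $\mu_\alpha-\mu_\beta\doteq1-y^{d(\alpha,\beta)}$.
\end{lem}
\begin{proof}
Take $K$ with the sign $(-1)^{D_{c_0}}$, and $\eta$ without signs. Let $w$ be a white node on $\gamma$, and suppose that $\gamma$ has $2\ell$ edges from $w$ to $w+z_k$. Then
\[
\mu_\gamma=(-1)^\ell\,\eta(w)\prod K(a)^{[\gamma](a)},
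\]
where the product is over these edges. So the sign of $\mu_\gamma$ is $(-1)^N$, where $N$ is the number of black nodes in a period whose edge in $D_{c_0}$ is not on $\gamma$. This $N$ is the flux of the cycle $D_{c_0}-D_{c_k}$ through a closed curve in $\R^2/\Z z_k$ just on the right of $\gamma$. Hence the sign does not depend on $\gamma\in\Xi_k$.

Join white nodes $w\in\alpha$ and $w'\in\beta$ by a path. The alternating products of $K$ along the translate of this path and along the path itself have ratio $\eta(w)/\eta(w')$. So, up to sign, $\mu_\alpha/\mu_\beta$ is the alternating product of $K$ around a fundamental domain of the strip between $\alpha$ and $\beta$. Therefore $\mu_\alpha/\mu_\beta=y^{\pm d(\alpha,\beta)}$.
\end{proof}

The $\mu_\gamma$ are thus distinct. So $\cW_\alpha$ contains an eigenvector of $T_k$ which does not vanish on $\alpha$, and it is unique up to a scalar.

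\begin{defn}
The {\it wave function} $\psi_\alpha\in\cW_\alpha$ is this eigenvector, normalized so that its values on $\alpha$ are units of $R$. We define $\psi^*_\beta\in\cW^*_\beta$ in the same way.
\end{defn}

The wave functions are unique up to units, and their values lie in the fraction field of $R$. Each value is found in finitely many steps by the recursion of Lemma \ref{lem_free}. At each parallel zigzag $\beta$, the eigenvalue equation fixes the free constant through one division by $1-y^{d(\alpha,\beta)}$.

For $\psi\in\cW_\alpha$ and $\psi^*\in\cW^*_\beta$ we put
\begin{equation}\label{eq_pairing}
\langle\psi^*,\psi\rangle:=\sum_a\pm\,\psi^*(b(a))K(a)\psi(w(a)).
\end{equation}
The sum is taken along a walk in the periodic quiver from a face on the left of $\beta$ to $o$, with a minus sign for the arrows which are run backwards. The summand has sum zero around each node, and it vanishes on the arrows between faces on the left of $\beta$. So the result does not depend on the walk. Up to units attached to $\alpha$ and to $\beta$, the number $\langle\psi^*_\beta,\psi_\alpha\rangle$ does not depend on the gauge either.

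\subsection{Pl\"ucker relations}
By \eqref{eq_g}, Lemma \ref{lem_D} and Proposition \ref{prop_pres} (2), we have $Bh_{S_u}=e_u$. If $n$ has finite support and $Bn=0$, then $n(u)=n\cdot Bh_{S_u}=-Bn\cdot h_{S_u}=0$. So the vectors $Be_v$ are linearly independent. We can therefore choose monomials $\tau_v\in R$, one for each face, such that
\begin{equation}\label{eq_tau}
\tau^{Be_v}=y_{\pi(v)}.
\end{equation}
We put
\[
\Delta_S:=\tau^{g(m_S)}F_S\in\K^\times.
\]
In particular $\Delta_{S_v}=\tau_v$.

The {\it Fock space} has a basis $|S\rangle$ indexed by the subsets $S\subset\Xi$ which differ from $S_o$ by a finite set. Put $\epsilon(S,\gamma):=(-1)^{p_S(c)}$, where $c$ is the gap just before $\gamma$. Define
\[
\theta_\gamma|S\rangle:=\epsilon(S,\gamma)|S\cup\gamma\rangle\quad(\gamma\notin S),\qquad
\theta^*_\gamma|S\rangle:=\epsilon(S,\gamma)|S\setminus\gamma\rangle\quad(\gamma\in S),
\]
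and zero in the other cases. These operators satisfy the canonical anticommutation relations. Let $\bra$ be the functional $|S\rangle\mapsto\Delta_S$ on the part of charge zero.

\begin{prop}\label{prop_plucker}
If $I$ has charge $-1$ and $J$ has charge $1$, then
\[
\sum_{\gamma\in J\setminus I}\bra\theta_\gamma|I\rangle\,\bra\theta^*_\gamma|J\rangle=0.
\]
\end{prop}
\begin{proof}
(Step 1) We write $\Delta_S$ as a dimer partition function. Define $y'=y'(y)$ by inverting $y_i=y'_i(\cZ^-(y'))^{Be_i}$. Put $\xi_i:=\cZ^-_i(y')^{-1}$ and $x_v:=\tau_v\xi_{\pi(v)}$. Then $x^{Be_v}=y'_{\pi(v)}$. By \eqref{eq_g}, Proposition \ref{prop_crystal} and Theorem \ref{thm_wc},
\[
\sum_{m\equiv m_S}x^{g(m)}=\tau^{g(m_S)}\,\xi^{g(S)}\,\cZ^-_S(y')=\Delta_S.
\]
So the left hand side of the claim is a sum over the triples $(\gamma,m,m')$ with $\gamma\in J\setminus I$, $m\equiv m_{I\cup\gamma}$ and $m'\equiv m_{J\setminus\gamma}$. The weight $x^{g(m)+g(m')}$ of a triple depends only on $m+m'$. Its sign is $(-1)^N$, where $N$ is the number of elements of the symmetric difference $I\triangle J$ before $\gamma$.

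\smallskip

(Step 2) We construct a sign-reversing involution. Put $S=I\cup\gamma$ and $S'=J\setminus\gamma$. By \eqref{eq_tail}, $m\triangle m'$ is a disjoint union of finitely many cycles and infinite paths. The ends of the paths are the forward ends of the zigzags in $S\triangle S'=I\triangle J$. Orient the edges of $m$ from white to black, and those of $m'$ from black to white. The ends in $S\setminus S'$ are then outgoing, and those in $S'\setminus S$ are incoming.

So the path which leaves along $\gamma$ enters along some $\gamma'\in S'\setminus S=(J\setminus I)\setminus\gamma$. Exchange $m$ and $m'$ on this path. By \eqref{eq_tail}, we get a triple with first entry $\gamma'$ and with the same weight. This is an involution. Since the paths are disjoint, the number of ends strictly between $\gamma$ and $\gamma'$ is even. Hence the sign changes.
\end{proof}

We put
\begin{gather*}
\Psi_\alpha(w):=\bra\theta_\alpha|S_w\rangle,\qquad
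\Psi^*_\beta(b):=\bra\theta^*_\beta|S_b\rangle,\\
G_v(\alpha,\beta):=\tau_v^{-1}\bra\theta_\alpha\theta^*_\beta|S_v\rangle,\qquad
K(a):=\frac{(-1)^{D_{c_0}(a)}}{\tau_{s(a)}\tau_{t(a)}}.
\end{gather*}
By Lemma \ref{lem_D} and \eqref{eq_tau}, $K$ is a Kasteleyn weight, and we use it from now on. We have $G_v(\alpha,\beta)=\delta_{\alpha\beta}$ if $\alpha\in S_v$, and $G_v(\alpha,\beta)=0$ if $\beta\notin S_v$.

\begin{lem}\label{lem_fay}
For every edge $a$ and all $\alpha,\beta\in\Xi$,
\[
G_{t(a)}(\alpha,\beta)-G_{s(a)}(\alpha,\beta)=\Psi^*_\beta(b(a))\,K(a)\,\Psi_\alpha(w(a)).
\]
\end{lem}
\begin{proof}
Write $v$, $v'$, $w$, $b$ for $s(a)$, $t(a)$, $w(a)$, $b(a)$. As functions of $\alpha$, both sides are linear combinations of functions $\alpha\mapsto\bra\theta_\alpha|I\rangle$. If such a combination vanishes on $S_v$, then Proposition \ref{prop_plucker} with $J=S_v\cup\alpha$ shows that it vanishes at every $\alpha$. So we may assume that $\alpha\in S_v=S_w\cup a^-$.

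For $\alpha\in S_w$, both sides are zero. For $\alpha=a^-$, the anticommutation relation turns the left hand side into
\[
-\tau_{v'}^{-1}\bra\theta^*_\beta\theta_{a^-}|S_{v'}\rangle=-\epsilon(S_{v'},a^-)\,\tau_{v'}^{-1}\,\Psi^*_\beta(b).
\]
Also $\Psi_{a^-}(w)=\epsilon(S_w,a^-)\tau_v$. Since $S_{v'}=S_w\cup a^+$, the sign $-\epsilon(S_{v'},a^-)\epsilon(S_w,a^-)$ is positive exactly when $a^+<a^-$, that is, when $a\notin D_{c_0}$. This is the sign of $K(a)$.
\end{proof}

\begin{lem}\label{lem_wave}
The functions $\Psi_\alpha$ and $\Psi^*_\beta$ are the wave functions.
\end{lem}
\begin{proof}
Sum Lemma \ref{lem_fay} around a black node $b$, for some $\beta\in S_b$. Since $\Psi^*_\beta(b)\neq0$, we get $\Psi_\alpha\in\cW_\alpha$. If $w$ lies on $\alpha$, then $S_w\cup\alpha=S_v$ for a face $v$ at $w$. So $\Psi_\alpha(w)=\pm\tau_v$ is a unit.

Let $\alpha\in\Xi_k$. Take two edges $a$, $a'$ at a black node $b$, whose white nodes $w$, $w'$ lie on $\alpha$ or on its left. We claim that the ratio
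\[
\frac{K(a)\Psi_\alpha(w)}{K(a')\Psi_\alpha(w')}=\pm\,\tau^{\nu}\,\frac{F_{S_w\cup\alpha}}{F_{S_{w'}\cup\alpha}}
\]
does not change when $a$ and $a'$ are translated by $z_k$. We check the three factors.

The translation fixes $\alpha$, and $F_S$ is invariant under translations of $S$. This settles the last factor.

Let $c$ be the gap just before $\alpha$. By \eqref{eq_D} we have $(-1)^{D_{c_0}(a)}\epsilon(S_w,\alpha)=(-1)^{D_c(a)}\epsilon(S_b,\alpha)$. So the sign is $(-1)^{D_c(a)+D_c(a')}$, and $D_c$ is invariant under $z_k$.

The exponent $\nu$ is obtained by applying $g$ to each term of
\[
\bigl(m_{S_w\cup\alpha}-m_{S_{s(a)}}-m_{S_{t(a)}}\bigr)-\bigl(m_{S_{w'}\cup\alpha}-m_{S_{s(a')}}-m_{S_{t(a')}}\bigr).
\]
In both brackets, the corresponding combination of indicator functions is $1_{\{\alpha\}}-1_{S_b}$. By \eqref{eq_tail}, the expression has finite support, so it is $\partial n$ with $n$ of finite support. Hence $\tau^\nu=\tau^{Bn}=y^{\pi_*n}$, which is invariant under translation. This proves the claim.

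The claim says that $T_k\Psi_\alpha/\Psi_\alpha$ takes the same value at $w$ and $w'$. The part of the graph on $\alpha$ and on its left is connected. So $\Psi_\alpha$ is an eigenvector. The proof for $\Psi^*_\beta$ is the same, with the colours exchanged.
\end{proof}

\subsection{Computation of the generating function}
\begin{thm}\label{thm_main}
Let $\Gamma$ be any consistent brane tiling. For every boundary condition $S$ and every $\zeta\in\R^{Q_0}$,
\[
\cZ^\zeta_S(y)=(\cZ^\zeta(y))^{g(S)}\cdot F_S(\hat y),\qquad\hat y_i=y_i\,(\cZ^\zeta(y))^{Be_i},
\]
where $F_S$ is determined by $F_S(0)=1$ and
\[
F_S\doteq\det\bigl(\langle\psi^*_\beta,\psi_\alpha\rangle\bigr)_{\alpha\in S\setminus S_o,\ \beta\in S_o\setminus S}.
\]
\end{thm}
\begin{proof}
The first formula follows from Theorem \ref{thm_wc} and Proposition \ref{prop_pres}.

Let $\Xi'\subset\Xi$ be a finite set containing $S\triangle S_o$. Consider the $\Delta_{S'}$ with $S'\triangle S_o\subset\Xi'$. By Proposition \ref{prop_plucker} they satisfy the Pl\"ucker relations of a finite dimensional Grassmannian, so they are the maximal minors of a matrix. Normalize this matrix to be the identity on $S_o\cap\Xi'$. Its entries are then the $G_o(\alpha,\beta)$, up to signs of rows and columns. Hence
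\begin{equation}\label{eq_det}
\Delta_S/\tau_o=\pm\det\bigl(G_o(\alpha,\beta)\bigr)_{\alpha\in S\cap\Xi',\ \beta\in S_o\cap\Xi'}.
\end{equation}

We have $G_u(\alpha,\beta)=0$ for a face $u$ on the left of $\beta$. Summing Lemma \ref{lem_fay} along a walk from $u$ to $o$ gives
\begin{equation}\label{eq_G}
G_o(\alpha,\beta)=\langle\Psi^*_\beta,\Psi_\alpha\rangle.
\end{equation}
Now take $\Xi'=S\triangle S_o$ and apply Lemma \ref{lem_wave}.
\end{proof}

\subsection{Hook length formula}
A {\it hook} of $S$ is a pair of parallel zigzags $\alpha<\beta$ with $\alpha\in S$ and $\beta\notin S$. The hooks in $\Xi_k$ correspond to the boxes of the Young diagram whose Maya diagram is $S\cap\Xi_k$. If only one zigzag of the torus has direction $z_k$, then $d(\alpha,\beta)$ is $\delta$ times the usual hook length.

\begin{lem}\label{lem_tri}
Let $T$ act on a free module with basis $v_1,\ldots,v_N$ over a domain by $Tv_i=\mu_iv_i+\sum_{j>i}T_{ij}v_j$, where the $\mu_i$ are distinct. Let $u_i=v_i+\cdots$ be the eigenvectors over the fraction field. Then, for any $I\subset\{1,\ldots,N\}$, the element
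\[
\prod_{i\in I,\ j\notin I,\ i<j}(\mu_i-\mu_j)\cdot\bigwedge_{i\in I}u_i
\]
has coefficients in the domain.
\end{lem}
\begin{proof}
We may assume that the $\mu_i$ and $T_{ij}$ are indeterminates over $\Z$. We have
\[
u_i=\prod_{j>i}\frac{T-\mu_j}{\mu_i-\mu_j}\,v_i.
\]
So for $i<j$, only $u_i$ can have a pole along $\mu_i=\mu_j$, and the pole is simple. The residue lies in the span of $v_{i+1},\ldots,v_N$ and is killed by $T-\mu_j$. Hence it is a multiple of $u_j$. The exterior product therefore has a pole there only if $i\in I$ and $j\notin I$.
\end{proof}

\begin{thm}\label{thm_hook}
For every boundary condition $S$,
\[
F_S\cdot\prod_{\text{\rm hooks }(\alpha,\beta)\text{\rm\ of }S}\bigl(1-y^{d(\alpha,\beta)}\bigr)
\]
is a polynomial in the $y_i$ with integer coefficients.
\end{thm}
\begin{proof}
For each $k$, choose $\gamma_k\notin S_o$ and $\gamma'_k\in S_o$ in $\Xi_k$. Take them so far apart that the union $\Xi'$ of the intervals $[\gamma_k,\gamma'_k)$ contains $S\triangle S_o$. By Lemma \ref{lem_free},
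\[
L:=\bigoplus_k\cW_{\gamma_k}(R)/\cW_{\gamma'_k}(R)
\]
is a free $R$-module with a basis indexed by $\Xi'$, and $T_k$ is triangular on the $k$-th summand.

Let $\beta\in S_o\cap\Xi'$. Some face lies on the left of $\beta$ and on the right of $\gamma'_k$, because either $\beta\notin\Xi_k$ or $\beta<\gamma'_k$. We can walk from this face to $o$ on the right of $\gamma'_k$. So $\langle\cW^*_\beta,\cW_{\gamma'_k}\rangle=0$, and each element of $\cW^*_\beta$ defines a linear form on $L\otimes\K$.

By the counterpart of Lemma \ref{lem_free}, there is $\chi_\beta\in\cW^*_\beta(R)$ which agrees with $\Psi^*_\beta$ on $\beta$. Note that $\cW^*_{\beta'}$ pairs to zero with everything if $\beta'\notin S_o$. Hence the linear forms of the $\Psi^*_\beta$ and those of the $\chi_\beta$ differ by a unitriangular matrix. By \eqref{eq_det} and \eqref{eq_G},
\[
F_S\doteq\det\bigl(\langle\chi_\beta,\Psi_\alpha\rangle\bigr)_{\alpha\in S\cap\Xi',\ \beta\in S_o\cap\Xi'}.
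\]

The right hand side is the value at $\bigwedge\Psi_\alpha$ of an alternating form which is $R$-valued on $L$. Apply Lemmas \ref{lem_eig} and \ref{lem_tri} to each summand of $L$. We find that the product in the statement lies in $R$. It is also a power series in the $y_i$, so it is a polynomial.
\end{proof}

\section{Remarks and appendix}\label{sec_4}
\subsection{The case without compact divisors}\label{ss_small}
The crepant resolutions of $X$ have no compact divisor if and only if $B=0$ on $\Z^{Q_0}$.

\begin{cor}\label{cor_small}
If $B=0$ and $S$ is balanced, then $\cZ^\zeta_S=\cZ^\zeta_0\cdot F_S$ for every $\zeta\in\R^{Q_0}$.
\end{cor}
\begin{proof}
We have $\hat y=y$, so it is enough to show that $g(S)=e_0$. In \eqref{eq_tail} take $S'=S_o$, and choose the halves $[\gamma]_+$ for the lifts of one zigzag to be translates of each other. Let $\rho$ be the difference of the two sides, which has finite support.

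The sums of $[\gamma]_+$ at nodes and at faces have finite support. Since $S$ is balanced, they cancel after projection to the torus. So $\pi_*\rho$ is a 1-cycle on $\Gamma$, and its sums at the faces are $g(S)-e_0$. Over $\Q$, the 1-cycles are spanned by the $\partial e_i$ and the zigzags. Their sums at the faces are $Be_i$ and $0$ respectively. Hence $g(S)=e_0$.
\end{proof}

For the generalized conifold $\{x_1x_2=x_3^{L_+}x_4^{L_-}\}$, put $L=L_++L_-$ and $q=y^\delta$. The closed generating function is computed in \cite{Na1}. With the signs $\sigma(\alpha)$ of \cite[\S3.3]{Na3}, we get for every generic $\zeta$
\[
\cZ^\zeta_S=F_S\cdot\prod_{n\geq1}(1-q^n)^{-nL\varepsilon}\cdot\prod_{\zeta\cdot\alpha<0}\bigl(1+\sigma(\alpha)y^\alpha\bigr)^{\sigma(\alpha)\alpha_0}.
\]
Here $\alpha$ runs over the positive real roots of affine type $A_{L-1}$, and $\varepsilon$ is $1$ if $\zeta\cdot\delta<0$ and $0$ otherwise.

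For $\zeta\cdot\delta<0$ this is Nagao's factorization\footnote{For the conifold with a single box, $F_S=(1+y_1)/(1-q)$. Factors such as $1+y_1$ belong to the inversions of the Maya diagram $\underline\lambda$. They are contained in the vertex operator expression of \cite[\S3.2]{Na3}, but are omitted from the final formula in the arXiv version of \cite[\S3.3]{Na3}.}. The other half of the space gives the two statements anticipated in \cite[\S6.2]{Na3}, with the moduli spaces of \S\ref{ss_framed} in place of those proposed there. Namely, the wall $\zeta\cdot\delta=0$ contributes the $L$-th power of the MacMahon function, and the normalized generating function counts the stable modules in the chamber where all $\zeta_i$ are positive.

\subsection{Orbifold topological vertex}\label{ss_orb}
Let $G\subset SL_3(\C)$ be a finite diagonal subgroup, and let $\rho_1,\rho_2,\rho_3$ be the characters of the coordinates. The tiling is the honeycomb, and $Q_0$ is the set of characters of $G$. Take $S$ of charge zero in each of the three directions, with Young diagrams $\lambda_1,\lambda_2,\lambda_3$.

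Send an atom to the monomial whose exponents are the values of $f$ at the three corners. This identifies $M_S$ with the ideal $I_C$ of the monomial curve $C$ with legs $\lambda_1,\lambda_2,\lambda_3$. So $\cZ^-_S$ is the Donaldson-Thomas vertex $V^G_{\lambda_1\lambda_2\lambda_3}$ of \cite{BCY}, normalized to have constant term one.

Since $C$ is Cohen-Macaulay, the minimal presentation of $I_C$ is a resolution. Hence $F_S$ counts the finite length quotients of $\mathrm{Ext}^1(I_C,\mathcal O)=\omega_C$. By duality these are the stable pairs supported on $C$ (\cite[Proposition 1.8]{PT}). So $F_S$ is the normalized Pandharipande-Thomas vertex $W^G_{\lambda_1\lambda_2\lambda_3}$.

\begin{cor}
For $G=\Z_2\times\Z_2$ we have
\[
V^G_{\lambda_1\lambda_2\lambda_3}=W^G_{\lambda_1\lambda_2\lambda_3}\cdot\prod_\rho(\cZ^-_\rho)^{g_\rho},\qquad
\sum_\rho g_\rho\,\rho=1-\sum_{k\in\Z/3}\mathrm{ch}(\lambda_k)(1-\rho_{k+1})(1-\rho_{k+2}).
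\]
Here $\mathrm{ch}(\lambda_k)$ is the character of the cross section of the $k$-th leg, and $\cZ^-_\rho$ is $V^G_{\emptyset\emptyset\emptyset}$ with the colours shifted by $\rho$. If each $\mathrm{ch}(\lambda_k)$ is a multiple of the regular representation, the product is $V^G_{\emptyset\emptyset\emptyset}$.
\end{cor}
\begin{proof}
We have $B=0$, and $g(S)$ is the class of $I_C$ in equivariant $K$-theory. The classes of finite length modules vanish, since $\prod_k(1-\rho_k)=0$. The Koszul complexes of the three axes give the formula for $g$.
\end{proof}

This is the correspondence conjectured in \cite[Conjectures 1.10 and 1.11]{Lin2}.

\begin{ex}
Let $G=\Z_3$ act by scalars, so that there is a compact divisor, and let $C$ be a coordinate axis. Then $S$ is balanced, $g(S)=2e_1-e_2$ and
\[
F_S=\frac{1+y_2+y_1y_2}{1-y_0y_1y_2}.
\]
Writing $\cZ_i$ for $\cZ^\zeta_i$, we have $\hat y_i=y_i(\cZ_{i+1}/\cZ_{i-1})^3$. So for every $\zeta$
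\[
\frac{\cZ^\zeta_S}{\cZ_0}=\frac{\cZ_1^3+y_2\cZ_0^3+y_1y_2\cZ_2^3}{(1-y_0y_1y_2)\,\cZ_0\cZ_1\cZ_2}.
\]
This is $1+y_2+\cdots$ if all $\zeta_i$ are positive, and $1+2y_1-y_0+\cdots$ if all are negative. Thus the hypothesis $B=0$ cannot be dropped from Corollary \ref{cor_small}.
\end{ex}

\subsection{Functional equation}
Let $\Gamma^{\mathrm{op}}$ be the tiling with the colours exchanged. Its arrows and zigzags are those of $\Gamma$ reversed. So its face labels are the sets $\Xi\setminus S_v$, and $\Xi\setminus S$ is a boundary condition for it. The following extends the symmetry of the topological vertex under $q\mapsto q^{-1}$ and transposition.

\begin{cor}
As rational functions, $F_S(y^{-1})\doteq F^{\mathrm{op}}_{\Xi\setminus S}(y)$.
\end{cor}
\begin{proof}
The weight $K(y^{-1})$ is a Kasteleyn weight for $\Gamma^{\mathrm{op}}$. Its wave functions are the $\psi^*_\beta(y^{-1})$ and the $\psi_\alpha(y^{-1})$, with their roles exchanged. The walk in \eqref{eq_pairing} now starts at a face $u$ with $\alpha\in S_u$. For $\alpha\neq\beta$ we have $G_u(\alpha,\beta)=0$ there as well. By Lemma \ref{lem_fay}, the two matrices in Theorem \ref{thm_main} are therefore transposes of each other, up to sign.
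\end{proof}

\subsection{Proof of Lemma \ref{lem_asym}}\label{ss_asym}
(Step 1) For a face $v$, let $H_j$ be the value of $p_S-p_{S_v}$ at $c_j$, and let $H^j$ be its maximum on the arc from $c_{j-1}$ to $c_j$. The set $S_v\cap\Xi_j$ is a final segment of $\Xi_j$. So along the arc, $p_S-p_{S_v}$ first rises and then falls, and
\begin{equation}\label{eq_H}
H^j=H_{j-1}+|(S\setminus S_v)\cap\Xi_j|=H_j+|(S_v\setminus S)\cap\Xi_j|.
\end{equation}
Regard $v$ as a point of $\R^2$. It follows that $H_j-H_{j-1}=N_j\det(z_j,v)+O(1)$, where $N_j$ is the number of zigzags of the torus with direction $z_j$. It also follows that $H^j-\max(H_{j-1},H_j)$ is bounded, and that it is zero when $|\det(z_j,v)|$ is large.

Each edge is run once in each direction by the zigzags, so $\sum N_jz_j=0$. There are at least three directions by (C1). Hence every open half plane bounded by a line through the origin contains one of them.

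\smallskip

\noindent(Step 2) Suppose that the first claim fails for a sequence of faces going to infinity in $U_k$. We may assume that their directions converge to some $u$. Follow either half circle from $-u$ to $u$. At each $z_j$ in its interior, the corner value increases by an amount which tends to infinity, and $H^j$ is eventually one of the corner values. There is at least one such $z_j$ on each half circle.

If some $z_j$ points along $-u$, then $H^j$ exceeds the larger of its two corner values by a bounded amount. So it is eventually not the maximum. Therefore the maximum is eventually attained on the arc of $z_k$ if $z_k$ points along $u$. Otherwise it is attained at the corner which contains $u$, and this is $c_{k-1}$ or $c_k$. In both cases we have a contradiction.

\smallskip

\noindent(Step 3) By \eqref{eq_H}, for all but finitely many $v$ in $U_k$ we now have
\[
h_S(v)=p_S(c_{k-1})-p_{S_v}(c_{k-1})+\sum_{\gamma\in S\cap\Xi_k}\bigl(1-1_{S_v}(\gamma)\bigr).
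\]
The same holds in a slightly larger sector. Applying $\partial$ and using \eqref{eq_D} gives the formula for $m_S$.\hfill$\square$

\end{document}
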